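# Guarding almost convex polygons is W[1]-hard: a dichotomy for the art gallery problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulos asked in 2016 whether guarding a simple polygon is fixed-parameter tractable (FPT) in the number r of reflex vertices. We prove that the classical problem is W[1]-hard in r. We also classify all nine standard variants, six of which were open. A variant is FPT if both guards and targets are confined to the boundary, and W[1]-hard otherwise. The FPT algorithm builds on geodesic-preserving polygon simplification.

## 1. Introduction

Polygons are simple and closed, with rational coordinates. We write n for the number of vertices, r for the number of reflex vertices, and L for the input length in bits. Two points *see* each other if the segment between them lies in the polygon.

For X, Y ∈ {Vertex, Boundary, Point}, the problem *X–Y Art Gallery* asks whether at most K guards of type X can see all points of type Y. The classical problem is Point–Point. If r > 0, the reflex vertices see the whole polygon, so one may assume K < r.

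### Previous results

- Point–Point can be solved in time n^{O(K)}L^{O(1)} (Sharir; see [6]), and hence in time n^{O(r)}L^{O(1)}.
- Bonnet and Miltzow [5] proved W[1]-hardness in K. They also showed that time f(K)n^{o(K/log K)} would give a subexponential algorithm for 3-SAT.
- Giannopoulos then asked whether the problem is FPT in r (see [3]).
- Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi [3] proved that Vertex–Vertex, Vertex–Boundary and Boundary–Vertex are FPT in r. They explicitly left Vertex–Point and Point–Vertex open. Their result does not cover the four variants with X, Y ≠ Vertex.
- Hengeveld and Miltzow [7] proved that Point–Point is FPT in r for polygons of fixed vision-stability.
- Stade [11] proved that Boundary–Boundary is in NP, although it can require irrational guards.

### New results

**Theorem 1.** With parameter r, the nine variants have the following complexity. Bold entries are new.

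| guards \ targets | Vertex | Boundary | Point |
|---|---|---|---|
| Vertex | FPT [3] | FPT [3] | **W[1]-hard** |
| Boundary | FPT [3] | **FPT** | **W[1]-hard** |
| Point | **W[1]-hard** | **W[1]-hard** | **W[1]-hard** |

In *k-SUM* one must choose one integer from each of k lists so that the sum is zero.

**Theorem 2.** For Point–Point, Point–Boundary and Boundary–Point, there is a reduction from k-SUM that produces instances with r, K = O(k). It runs in time g(k)L^{O(1)} for a computable function g.

Consequently, an algorithm for any of these variants with running time f(r)L^{o(r)} or f(K)L^{o(K)} would solve Subset Sum on N items in time 2^{εN} times a polynomial, for every ε > 0.

By sparsification [8] and the textbook reduction, this would also make 3-SAT subexponential. Theorem 2 therefore removes the logarithmic loss in [5] for point guards. It matches the exponent of [6] up to a constant, even for the larger parameter r. We state it as an unconditional implication because the Exponential Time Hypothesis has recently been challenged (see [12]).

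### The idea

A polygon Q *subsumes* P if P ⊆ Q and the two have the same reflex vertices. Aichholzer, Hackl, Korman, Pilz and Vogtenhuber proved the following.

**Simplification Theorem [4, Theorem 1, Observation 1 and Section 3].** Every polygon P with r > 0 is subsumed by a polygon Q with O(r) vertices. It can be computed in linear time, and the bit length of coordinates grows by only a constant factor. Shortest paths between points of P are the same in P and Q. In particular, so is visibility.

Their basic operation extends the first and last edges of a convex chain until they meet. Our algorithm uses the theorem to describe visibility by a formula whose length depends only on r.

Our lower-bound construction resembles the operation run backwards. We build a *skeleton* Q with few vertices, independent of the numbers in the input. We then replace some convex corners by long convex chains that encode those numbers. This adds no reflex vertex and changes no visibility between surviving points. Each chain is circumscribed about a conic, and a conservation law forces every solution to select a point of tangency.

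Pockets guarded jointly by two guards, and spikes that confine guards, come from the ∃ℝ-hardness proofs [2, 10]. Monotone binary constraints for boundary guards appear in [3, 11]. Lemma 3 uses a standard type of numerical encoding; compare [1].

## 2. A balancing problem

An instance of **List Balance** is a bipartite multigraph H with m edges and no isolated vertices, together with a nonempty finite list S_e ⊂ ℤ for each edge. A solution chooses σ_e ∈ S_e so that the values at every vertex sum to zero. Put M = 1 + Σ_e max{|σ| : σ ∈ S_e}.

The problem k-SUM is the case of two vertices joined by k parallel edges.

In *Multicolored Subgraph Isomorphism* we are given a pattern graph with k edges and no isolated vertices. We are also given a host graph on {1,…,N}, partitioned into classes V_i indexed by the pattern vertices. We must choose one vertex per class so that every pattern edge is realized. This problem includes Multicolored Clique, so it is W[1]-hard in k.

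**Lemma 3.** Multicolored Subgraph Isomorphism reduces in polynomial time to List Balance with m = O(k) and M = (kN)^{O(1)}.

*Proof.* Let q(t) = t + 2kNt². One side of H consists of the pattern vertices and a new vertex ∗₀. The other consists of the pattern edges and a new vertex ∗₁. Join:

- i to each incident pattern edge ij, with list q(V_i);
- i to ∗₁, with list {−deg(i)q(t) : t ∈ V_i};
- ij to ∗₀, with list {−q(t)−q(t′) : tt′ is a host edge between V_i and V_j};
- ∗₀ to ∗₁, with list {0,…,2kq(N)}.

If a list is empty, the answer is trivially no. A copy of the pattern gives a solution in the evident way.

Conversely, consider an equality between two sums of q-values with at most 2k terms each. The linear parts differ by less than 2kN, so the sums of the arguments agree, and so do the sums of their squares. At i this gives Σt_j = deg(i)t and Σt_j² = deg(i)t², so every t_j equals t. At ij, the sum and the sum of squares determine an unordered pair, so the two chosen vertices are adjacent. ∎

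### A cubic network

Call the sides of H side 0 and side 1. We build a simple cubic graph G with 8m nodes and E = 12m edges.

First replace each edge of H by four parallel copies, numbered 0, 1, 2, 3. Copy 0 keeps its list, and the others get the list {0}. These are the *listed* edges.

Then replace each vertex of H of degree d by a cycle of 4d nodes, joined by *free* edges. Attach one listed edge to each node, so that the copy numbers read 0,1,2,3,0,1,2,3,… around the cycle.

Label each node by (b₁,b₂,b₃) ∈ {0,1}³. Here b₃ is its side, and (b₁,b₂) is 00, 10, 11 or 01 for copy number 0, 1, 2 or 3 respectively. Every edge changes exactly one bit, whose index is the *type* of the edge. Each node has one edge of each type.

When we write a listed edge as e = uv, the node u is on side 0.

**Lemma 4.**

(a) If the instance is solvable, there are integers s_{e,v}, one per incidence of G, with |s_{e,v}| ≤ M and

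Σ_{e∋v} s_{e,v} = 0,  s_{e,u} + s_{e,v} = 0,  s_{e,u} ∈ S_e for listed e = uv.

(b) Let 0 < α, θ ≤ 1 and γ = αθ²/(9E³). Define d_e(s) = dist(s, θS_e) for listed edges and d_e(s) = 0 for free edges. Suppose real numbers s_{e,v} satisfy

Σ_{e∋v} s_{e,v} ≤ 0 for every node v,  (1)

s_{e,u} + s_{e,v} ≥ α d_e(s_{e,u})² − γ for every edge e = uv.  (2)

Then the instance is solvable.

*Proof.* (a) Put σ_e at the side-0 end of each listed edge and −σ_e at the other end. These values sum to zero around each cycle. Put their partial sums, with suitable signs, on the free edges.

(b) The node sums in (1) and the edge sums in (2) have the same total, which therefore lies in [−Eγ, 0]. It follows that:

- every edge sum has absolute value at most Eγ;
- every d_e(s_{e,u}) is at most √(Eγ/α);
- the node sums over any set of nodes add up to a number in [−Eγ, 0].

For each listed edge, choose σ_e ∈ S_e with θσ_e nearest to s_{e,u}. Add the node sums around one cycle. For the listed edges attached to that cycle we obtain

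θ|Σσ_e| ≤ Eγ + E²γ + E√(Eγ/α) ≤ 2θ/9 + θ/3 < θ.

The integer Σσ_e is therefore zero. ∎

## 3. The skeleton

Everything in this section depends on G alone, not on the lists. All choices are rational. The skeleton consists of a room with convex pockets attached. Each pocket meets the rest of the polygon in one segment, its *mouth*.

There are two versions.

- The *room version* handles X = Point. A guard stands near each node of G, and the two ends of each edge must jointly guard a pocket.
- The *pocket version* handles Boundary–Point and Vertex–Point. A guard stands in the pocket of each edge, and the three edges at each node must jointly guard a small disc.

### 3.1 Nodes and cones

Place each node v at a point z_v within distance 1/100 of

b₁(1,−1) + b₂(1,0) + b₃(1,1).

Choose these points generically, so that no three are collinear and the lines supporting the edges cross x = 10 at distinct points. An edge of type i has slope within 1/20 of i−2.

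Choose β > 0 so small that these lines have disjoint y-ranges over 10 ≤ x ≤ 10+β. For each edge e = uv, choose an *apex* a_e on x = 10+β, slightly off the line z_uz_v. Let C_e be the closed convex cone with apex a_e whose bounding rays pass through z_u and z_v. For small displacements:

- C_e contains no other node;
- if e has type i, both rays have slope within 1/10 of i−2;
- the triangles C_e ∩ {x ≥ 10} have disjoint y-ranges.

Reversing the displacement exchanges the upper and lower rays of C_e. Choose its direction so that

the ray through z_v is the upper one if and only if b₁(v)+b₂(v)+b₃(v)+i is even.  (3)

The requirements at u and v agree, since their labels differ in one bit.

### 3.2 The room

For a small δ ∈ (0,β), put X_v = 10 + δb₃(v). The *pivot* p_{e,v} is the point where the line z_va_e meets x = X_v.

The room R has left wall x = −10, and top and bottom walls y = ±20. Its right wall is the path from (10,−20) to (10,20) through all pivots in order of height.

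As δ → 0, the pivots tend to distinct points of x = 10, so every edge of the right wall becomes vertical. Fix δ so small that:

- each segment p_{e,u}p_{e,v}, the *mouth of e*, is an edge of R;
- the triangles p_{e,u}p_{e,v}a_e are pairwise disjoint and meet R only in their mouths;
- the rectangle R₀ = [−10,9]×[−20,20] lies strictly on the inner side of the line of every right-wall edge.

In particular, every point of R₀ sees all of R.

### 3.3 Coordinates at a node

The three pivots of v lie on x = X_v. Ordered by type, they have heights y₁ < y₂ < y₃. For a point z = (x,y), the slopes ℓ_i(z) = (y_i−y)/(X_v−x) of the lines to the pivots satisfy

(y₃−y₂)ℓ₁ − (y₃−y₁)ℓ₂ + (y₂−y₁)ℓ₃ = 0.

The coefficients alternate in sign, just as upper and lower rays alternate in (3). We may therefore choose weights w_{e,v} proportional to these coefficients and positive exactly for the upper rays. For e of type i, define

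φ_{e,v}(z) = w_{e,v}(ℓ_i(z) − ℓ_i(z_v)).

Then

Σ_{e∋v} φ_{e,v}(z) = 0.  (4)

Near z_v, any two of the three lines determine z. Hence Φ_v = (φ_{e,v})_{e∋v} is a homeomorphism from a neighborhood of z_v onto a neighborhood of 0 in the plane of triples with sum zero.

We remain free to multiply the three weights at a node by a positive number.

### 3.4 Coordinates at an edge

Fix e = uv and drop e from the subscripts. Put

D_u = (x−X_u)/(10+β−X_u),  A_u = φ_uD_u,

and likewise for v. The function A_u is affine and vanishes on the line z_ua. By the choice of signs, C_e = {A_u ≤ 0, A_v ≤ 0}.

Let λ be the affine function that vanishes on the mouth and has λ(a) = 1. It is negative on R₀. Define projective coordinates

ξ = A_u/λ,  η = A_v/λ.

The affine function D_u − λ vanishes at a and p_u. It therefore equals κ_uA_u, where κ_u = D_u(p_v)/A_u(p_v). Define κ_v symmetrically. Then

φ_u = μ_u(ξ) := ξ/(1+κ_uξ),  φ_v = μ_v(η) := η/(1+κ_vη).  (5)

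Put κ = κ_u + κ_v.

On a free edge X_u = X_v, so κ_u = κ_v = 0. On a listed edge D_u(p_v) > 0 > A_u(p_v), so κ_u < 0. Multiplying all weights on side 1 by a large number makes every κ_v on that side as small as we like. Fix the weights so that

**κ = 0 on free edges and κ < 0 on listed edges.**

For small ρ > 0, the set

T_e = {λ ≥ 0, A_u ≤ ρλ, A_v ≤ ρλ}

is a triangle based on the mouth, with a_e in its interior. The coordinates (ξ,η) map T_e minus its mouth projectively onto the quadrant {ξ ≤ ρ, η ≤ ρ}. This map preserves segments and convexity.

We have ξ(z_u) = 0 < η(z_u) and η(z_v) = 0 < ξ(z_v). Every other node lies outside C_e, so it has min(ξ,η) < 0.

Choose ρ ≤ 1/2 so small that the triangles T_e are pairwise disjoint, meet R only in their mouths, and satisfy ρ(|κ_u|+|κ_v|) ≤ 1/100. After decreasing ρ if necessary, choose small disjoint open discs U_w ⊂ R₀ around the nodes so that, for every e = uv:

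- **(U1)** On U_u we have |ξ| < ρ/4 and η > ρ.
- **(U2)** On U_v we have |η| < ρ/4 and ξ > ρ.
- **(U3)** On every other U_w we have min(ξ,η) < −2ρ.

Attach the triangles T_e to R as pockets.

**Lemma 5.** Suppose the pocket of e is any convex subpolygon of T_e containing the mouth. A point z ∈ R₀ sees a point y of this pocket, off the mouth, if and only if ξ(y) ≤ ξ(z) and η(y) ≤ η(z).

*Proof.* The point z sees all of R, and the pocket is convex. So z sees y exactly when zy crosses the line λ = 0 inside the mouth. The crossing point is t(y/λ(y) − z/λ(z)) for some t > 0. There A_u and A_v take the values t(ξ(y)−ξ(z)) and t(η(y)−η(z)). The point is in the mouth exactly when both values are nonpositive. ∎

### 3.5 Lamps (pocket version only)

We add O(m) disjoint triangular pockets, called *lamps*, on the top and bottom walls. The *cone* of a lamp is the closed cone from its tip through its mouth. We require:

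- **(L1)** The tips together see R \ ⋃U_v.
- **(L2)** No lamp cone contains a node.
- **(L3)** The interior of each lamp cone contains an interval of the opposite wall that lies in R₀ and avoids all mouths.

For a point o on the top or bottom wall, let N(o) be the union of the line of that wall and the lines oz_v. We choose four such points, all with |x| < 1.

Choose o₁ on the top wall and o₂ on the bottom wall so that no node lies on the line o₁o₂. Then N(o₁) ∩ N(o₂) is finite. Intersecting with N(o₃), for a generic o₃ on the top wall, removes all non-nodes off the top line. Intersecting with N(o₄), for a generic o₄ on the bottom wall, removes the remaining non-nodes.

The rays from o_j through the nodes hit the opposite wall at points with |x| < 9. They cut the open half-plane facing the room into at most 8m+1 open convex sectors. Each sector contains an interval of the opposite wall inside R₀. Together, the sectors at the four points cover R except for the nodes.

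The set R \ ⋃U_v is compact. It therefore stays covered if we narrow each sector slightly on both sides and then translate it by a sufficiently small vector. The closures of the resulting sectors avoid the nodes.

Translate the sectors first horizontally, to make their apexes distinct, and then outwards by a much smaller distance. The parts protruding through their own walls are disjoint triangles with arbitrarily short mouths in R₀. These are the lamps. Each tip sees the intersection of its cone with R, so (L1)–(L3) hold.

### 3.6 Stations and spikes

We designate K = O(m) points as *stations*, with pairwise disjoint discs W_c around them. The number K is the guard budget.

In the room version, the stations are the nodes and W_{z_v} = U_v.

In the pocket version, the stations are the apexes and the lamp tips. Choose smaller discs U′_v ⊆ U_v around the nodes, and then the discs W_c, so that:

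- **(W1)** If c is a lamp tip, no point of the polygon in W_c sees a point of any U′_v.
- **(W2)** W_{a_e} lies in the interior of T_e, and |ξ|, |η| < ρ/4 on it.
- **(W3)** If y_e ∈ W_{a_e} for the three edges at v, then subtracting its mean from the triple (φ_{e,v}(y_e))_{e∋v} gives a point of Φ_v(U′_v).

Property (W1) is possible by (L2). Property (W3) is possible because φ_{e,v}(a_e) = 0.

Draw three lines through each station, and mark on each line one crossing with a wall:

- For a node, use lines that hit the left wall.
- For a_e, use lines through the interior of C_e. These also hit the left wall.
- For a lamp tip, use lines that hit the interval in (L3).

Choose the lines one at a time, generically. Then the marked points are distinct, each station lies only on its own three lines, and no other point lies on three lines.

On each line, choose a tip just outside the room beyond the marked point. Take a thin closed cone from this tip around the ray towards the station. Attach the triangle that the wall cuts off this cone, and call it a *spike*. Make the spikes small enough to avoid each other, the other pockets and the discs W_c.

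By compactness, the cones can be made so thin that the following holds. Whenever three of them share a point of the polygon, they belong to one station c and the point lies in W_c.

This completes the skeleton Q. It is a simple polygon with O(m) vertices.

**Lemma 6.** If at most K points of Q see all spike tips, then there are exactly K of them, one in each W_c.

*Proof.* A point that sees a spike tip lies in that spike's cone. So each point sees at most three of the 3K tips, and it sees three only if they belong to one station c and the point lies in W_c. ∎

A point that lies in a spike's cone and sees its mouth sees the whole spike. This applies to each lamp tip and its own spikes. It also applies to all points sufficiently near any other station. For a_e this follows from Lemma 5, since ξ, η > 0 on the mouths of its spikes when these are thin.

Hence we can fix ε ∈ (0, ρ/8) with the following property.

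- **(S), room version.** Every zero-sum triple with entries in [−ε,ε] equals Φ_v(z) for some z ∈ U_v that sees all three spikes of z_v.
- **(S), pocket version.** Every point of T_e with |ξ|, |η| ≤ 4ε sees all three spikes of a_e.

**Computability.** We have shown that finitely many rational numbers with the stated properties exist. Each property is a first-order statement over the reals, so it is decidable by Tarski's theorem. Exhaustive search therefore finds Q and all its auxiliary data in time bounded by a computable function of m.

## 4. Carving the lists into the skeleton

Set

θ = ε/M,  α = min(1, min_{listed e} |κ|/16),  γ = αθ²/(9E³).

Fix an edge e = uv, and let I = [−2ρ,2ρ]. For t ∈ I, the numbers 1+κ_ut, 1+κ_vt and 1+κt all lie in [0.98, 1.02]. In particular, μ_u and μ_v are increasing and 2-Lipschitz on I.

Put h(ξ) = −ξ/(1+κξ). For ξ, η ∈ I, direct calculation gives

μ_u(ξ) + μ_v(η) = ω·(η − h(ξ)),  where ω = (1+κξ)/((1+κ_uξ)(1+κ_vη)) ∈ [1/2, 2].  (6)

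So the graph of h is the curve on which the two ends of e balance exactly. It is a line for a free edge and a strictly concave conic arc for a listed edge.

For integers |j| ≤ M, put t_j = θj/(1−κ_uθj). Then μ_u(t_j) = θj and |t_j| ≤ 2ε < ρ/4.

For a free edge, let F(ξ) = −ξ. For a listed edge, let F be the minimum of the tangent lines to h at the points t_j with j ∈ S_e. The tangent at t exceeds h at ξ by

|κ|(ξ−t)² / ((1+κt)²(1+κξ)) ≥ |κ|(ξ−t)²/2.

Since μ_u is 2-Lipschitz, F(ξ) − h(ξ) ≥ |κ|d_e(μ_u(ξ))²/8. Combining this with (6), we obtain for both kinds of edge and all ξ, η ∈ I:

η ≥ F(ξ) − γ/2  implies  μ_u(ξ) + μ_v(η) ≥ α d_e(μ_u(ξ))² − γ.  (7)

We also have

F(t_j) = h(t_j) whenever e is free or j ∈ S_e.  (8)

The function F is concave, its slopes lie in [−1.1, −0.9], and 0 ≤ F(0) ≤ ρ/100.

We now define the wall function F* in one of two ways.

- **Coarse walls**, for Point–Point, Point–Boundary and Boundary–Point. Put F* = F.
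- **Fine walls**, for Point–Vertex and Vertex–Point. Take a rational grid in I with O(M+1/γ) points and gaps at most γ/8, containing the endpoints of I and all t_j. Let F* interpolate F(ξ) − γξ²/8 linearly between grid points, and extend it linearly outside I. By strict concavity, F* has a genuine corner at every interior grid point.

In both cases F* is concave and piecewise linear, with slopes in [−1.2, −0.8]. Moreover F*(0) = F(0), and F* ≤ F on I.

Replace T_e by the convex pocket consisting of its mouth and its points with η ≤ F*(ξ). The new *back wall* is

Γ_e = {η = F*(ξ), ξ ≤ ρ, η ≤ ρ}.

By the slope bounds, Γ_e lies in [−2ρ,ρ]² and contains the graph of F* over [−ρ/2, ρ/2]. We need one more property.

- **(F)** If |ξ₀| < ρ/4, there is ξ₁ ∈ (ξ₀, ρ/2] with F*(ξ₁) ≥ F(ξ₀) − γ/2. For fine walls, (ξ₁, F*(ξ₁)) can be chosen to be a vertex.

For coarse walls, take ξ₁ = ξ₀ + γ/8. For fine walls, take the next grid point after ξ₀; then F*(ξ₁) ≥ F(ξ₁) − γ/8 ≥ F(ξ₀) − 3γ/8.

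Call the resulting polygon P. We have only replaced convex corners by convex chains, so **Q subsumes P, and P has O(m) reflex vertices**. Applying the operation of [4] to the pockets recovers Q. The pockets remain convex and keep their mouths, so Lemma 6 and the visibility properties of Section 3 hold for points of P.

With coarse walls, each pocket has O(1+|S_e|) vertices. Each new vertex is obtained by intersecting two explicit rational lines and applying a rational projective map determined by Q. Thus P can be computed in time g(m)L^{O(1)} for a computable g. With fine walls, the time is g(m)(L+M)^{O(1)}.

## 5. Correctness of the reduction

**Proposition 7 (room version).** If the List Balance instance is solvable, K points see all of P. Conversely, the instance is solvable if K points see the boundary of P. With fine walls, it suffices that they see the vertices.

*Proof.* Suppose the instance is solvable, and take the integers of Lemma 4(a). By (S), we can place a guard x_v ∈ U_v with φ_{e,v}(x_v) = θs_{e,v} for all e ∋ v. These guards see the room and the spikes.

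Fix e = uv and put ξ₀ = ξ(x_u) and η₀ = η(x_v). By (5), (6) and (8), we have η₀ = h(ξ₀) = F(ξ₀). Consider a point (ξ,η) of the pocket.

- If ξ ≤ ξ₀, then x_u sees it, by Lemma 5 and (U1).
- If ξ > ξ₀, then η ≤ F*(ξ) ≤ F*(ξ₀) ≤ η₀. So x_v sees it, by Lemma 5 and (U2).

Thus all of P is seen.

Conversely, suppose K guards see the required points, which include the spike tips. By Lemma 6, the guards are exactly one point x_v in each U_v. Put s_{e,v} = φ_{e,v}(x_v). Then (4) gives (1).

Fix e = uv, put ξ₀ = ξ(x_u), and take ξ₁ from (F). The point (ξ₁, F*(ξ₁)) ∈ Γ_e must be seen. The guard x_u does not see it, because ξ₁ > ξ₀. By (U3), no guard x_w with w ∉ {u,v} sees it. So x_v sees it, and

η(x_v) ≥ F*(ξ₁) ≥ F(ξ₀) − γ/2.

Now (7) gives (2), and Lemma 4(b) applies. ∎

**Proposition 8 (pocket version).** The List Balance instance is solvable if and only if K boundary points see all of P. With fine walls, these points can be taken to be vertices.

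*Proof.* Let z ∈ U_w and y ∈ Γ_e. Lemma 5, (U1)–(U3) and (5) show that

y sees z  if and only if  w ∈ e and φ_{e,w}(y) ≤ φ_{e,w}(z).  (9)

Suppose the instance is solvable, and take the integers of Lemma 4(a). Put a guard at each lamp tip. For each edge e = uv, put a guard at y_e = (t_j, F*(t_j)), where j = s_{e,u}. With fine walls, this point is a vertex.

Both coordinates of y_e have absolute value at most 4ε. So the guards see all pockets, lamps and spikes. By (L1), they also see R \ ⋃U_w.

By (8), F*(t_j) ≤ h(t_j). Hence (6) gives φ_{e,w}(y_e) ≤ θs_{e,w} at both ends w of e. For every z ∈ U_w, it follows that

Σ_{e∋w} φ_{e,w}(y_e) ≤ 0 = Σ_{e∋w} φ_{e,w}(z).

By (9), one of the three guards sees z.

Conversely, suppose K boundary points see P. By Lemma 6, there is one in each W_c. By (W2), the guard y_e in W_{a_e} lies on Γ_e. Put s_{e,w} = φ_{e,w}(y_e).

Since F* is decreasing, (F) gives η(y_e) ≥ F(ξ(y_e)) − γ/2. So (7) gives (2).

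Suppose (1) fails at a node w. By (W3), some z ∈ U′_w has φ_{e,w}(z) < s_{e,w} for all three edges at w. By (9), no guard y_e sees z. By (W1), no lamp guard sees z either. This is a contradiction. So (1) holds, and Lemma 4(b) applies. ∎

**Proof of the hardness part of Theorem 1.** Apply the construction to the instances of Lemma 3, for which M is polynomially bounded. Propositions 7 and 8 give parameterized reductions, with r = O(k), to all five variants involving Point. ∎

**Proof of Theorem 2.** View k-SUM as List Balance with m = k, and use coarse walls. This is the claimed reduction.

For the consequence, split the N items of a Subset Sum instance into k nearly equal groups. List the subset sums of each group, and subtract the target from every entry of the first list. The resulting k-SUM instance has length 2^{N/k} times a polynomial. The assumed algorithm solves it with exponent o(k). For a sufficiently large constant k, this takes time 2^{εN} times a polynomial. ∎

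## 6. The algorithm for boundary guards and boundary targets

We express boundary visibility by a short formula over monotone functions, and then eliminate quantifiers.

### 6.1 Tame formulas

Call a real number *quadratic* if it is algebraic of degree at most two. A *tame set* is a finite union of points and intervals in [0,1] with quadratic endpoints.

A *tame function* is a weakly monotone map [0,1] → [0,1], possibly discontinuous, with finitely many pieces. Its breakpoints and its values at them are quadratic. Between breakpoints it is either a quadratic constant or a fractional-linear map with integer coefficients.

A *tame formula* is a first-order formula over [0,1] whose atoms are "x ∈ T" and "F(x) ≤ G(y)", for tame T, F and G. Its *length* counts each set or function as one symbol.

**Lemma 9.** A tame sentence of length q and total bit size L can be decided in time f(q)L^{O(1)}, for a computable f.

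*Proof.* The following operations preserve tameness:

- Boolean operations on sets;
- compositions F∘G and preimages F⁻¹(T);
- forming the set {z : F(z) ≤ G(z)};
- forming the generalized inverses t ↦ inf{z : F(z) ◁ t} and t ↦ sup{z : F(z) ◁ t}, where ◁ ∈ {<, ≤, >, ≥}, inf ∅ = 1 and sup ∅ = 0;
- forming next_T(t) = inf({s ∈ T : s > t} ∪ {1}).

Indeed, every new number is an integer fractional-linear image of an old one, or a root of the quadratic equation that equates two fractional-linear maps.

Each operation takes polynomial time. It increases the maximum number of pieces and the maximum bit length by at most a constant factor. For compositions and preimages this uses monotonicity: the preimage of a breakpoint is an interval, so it creates at most two new breakpoints.

By passing to disjunctive normal form, it suffices to eliminate ∃z from a conjunction of literals that involve z. The literals involving only z define a tame set T. Every other literal confines z to a final or an initial segment of [0,1]. The endpoint of that segment is a tame function of one other variable.

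Let the lower endpoints be l_i and the upper endpoints be u_j. Include 0 among the former and 1 among the latter, treating constants as functions of a dummy variable.

Every solution lies in [max l_i, min u_j], and every point of T strictly inside this interval is a solution. Since next_T is nondecreasing, a solution exists exactly when

- some l_i or u_j is itself a solution, or
- next_T(l_i) < u_j for all i and j.

By substitution, both alternatives are quantifier-free tame formulas.

Eliminating all quantifiers takes a number of operations bounded by a computable function of q. Hence all objects that arise have size f(q)L^{O(1)}. ∎

### 6.2 Visibility is tame

Let π : [0,1] → ∂P traverse the boundary piecewise linearly, with the vertices at multiples of 1/n.

**Lemma 10.** For r > 0, one can compute in polynomial time a tame formula vis(s,t), of length polynomial in r, stating that π(s) sees π(t).

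*Proof.* Write a = π(s) and b = π(t). Compute Q by the Simplification Theorem. Then a sees b in P exactly when ab ⊆ Q.

Triangulate the region between Q and a strictly larger box, using O(r) triangles. The segment ab leaves Q exactly when it meets an open triangle or an open diagonal of this triangulation. These events are tested as follows.

- The segment misses an open triangle exactly when a and b lie weakly outside the same side line, or when a ≠ b and all three corners lie weakly on one side of the line ab.
- It meets an open diagonal in two cases. In the first, the diagonal's endpoints lie strictly on opposite sides of the line ab, and a and b are not strictly on the same side of the diagonal's line. In the second, a and b both lie on that line and are not both weakly beyond the same endpoint.

In the first test, a ≠ b holds exactly when some corner forms a non-collinear triple with a and b.

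So visibility is a Boolean combination of O(r) tests of two kinds. The first kind asks whether a or b lies in a fixed half-plane, which is membership in a tame set. The second asks for the orientation of (p,a,b) for a fixed rational point p = (p₁,p₂).

If a or b lies on the vertical line through p, half-plane tests determine this orientation. Otherwise it is the sign of

(a₁−p₁)(b₁−p₁)(σ_p(t) − σ_p(s)),

where σ_p(s) is the slope of the line pπ(s).

We claim that the domain of σ_p splits into O(r) intervals on which σ_p is monotone. The signed exterior angles of P sum to 2π, so the convex ones sum to less than (r+2)π. Cut the boundary at reflex vertices, at strict local extrema of x, and at the ends of maximal vertical segments. This makes O(r) cuts. Each resulting chain is vertical, or is the graph of a convex or concave function χ.

On such a graph, the derivative with respect to x of the slope from p has the sign of

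χ′(x)(x−p₁) − χ(x) + p₂.

This expression is piecewise constant. On either side of x = p₁, all its jumps have the same sign. So it changes sign at most once on each side, which proves the claim.

On each of these O(r) intervals, the function 1/2 + σ_p/(2+2|σ_p|) is monotone and piecewise fractional-linear. Extending it by constants gives a tame function. A case distinction over pairs of intervals now expresses the orientation test by a tame formula of length O(r²). ∎

**Proof of the algorithmic part of Theorem 1.** The cases r = 0 and K ≥ r are trivial. Otherwise Boundary–Boundary is the sentence

∃s₁ … ∃s_K ∀t ⋁_{i≤K} vis(s_i, t).

Its length is polynomial in r, so Lemma 9 decides it in time f(r)L^{O(1)}. The vertices form a tame set, so the same argument also covers the three known cases. ∎

## 7. What remains open

The function f in Section 6 grows very quickly, and we have not tried to optimize it.

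For Point–Vertex and Vertex–Point, our reduction starts from subgraph isomorphism. By Marx's theorem [9], an f(k)N^{o(k/log k)} algorithm for that problem would make 3-SAT subexponential. The same therefore holds for an f(r)L^{o(r/log r)} algorithm for either variant. We do not know whether the logarithm can be removed in these two cases.

## References

1. A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. ESA 2014.
2. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is ∃ℝ-complete. *J. ACM* 69(1), 2022.
3. A. Agrawal, K. V. K. Knudsen, D. Lokshtanov, S. Saurabh, M. Zehavi. The parameterized complexity of guarding almost convex polygons. SoCG 2020. arXiv:2003.07793.
4. O. Aichholzer, T. Hackl, M. Korman, A. Pilz, B. Vogtenhuber. Geodesic-preserving polygon simplification. arXiv:1309.3858, 2013.
5. É. Bonnet, T. Miltzow. Parameterized hardness of art gallery problems. *ACM Trans. Algorithms*, 2020. arXiv:1603.08116.
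6. A. Efrat, S. Har-Peled. Guarding galleries and terrains. *Inform. Process. Lett.* 100, 2006.
7. S. B. Hengeveld, T. Miltzow. A practical algorithm with performance guarantees for the art gallery problem. *DMTCS* 25(2), 2023. arXiv:2007.06920.
8. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
9. D. Marx. Can you beat treewidth? *Theory of Computing* 6, 85–112, 2010.
10. J. Stade. The point-boundary art gallery problem is ∃ℝ-hard. SoCG 2025. arXiv:2210.12817.
11. J. Stade. NP-membership for the boundary-boundary art-gallery problem. arXiv:2511.01562, 2025.
12. *ETH is Dead, Long Live SH.* Preprint, arXiv:2611.02650, 2026.
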